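\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=15cm,textheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of multiplicity for a mass supercritical NLS\\ with a partial confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jeanjean and Song proved that the mass supercritical NLS in $\R^3$ with a partial harmonic confinement has two positive solutions of any prescribed mass below an explicit threshold: a ground state and a solution at the mountain pass level. We give a short proof of their theorem, directly on $\R^3$. Both solutions are found as fixed points of one map, defined by minimizing a convex quadratic functional on the $L^2$ ball. This map lowers the energy, restores the full mass and turns symmetrized paths into continuous ones. The proof uses no approximating problem and no minimax theorem.
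\end{abstract}

\medskip

{\small \noindent Key Words: Normalized solutions; Partial confinement; Mountain pass; Steiner symmetrization.}

\section{Introduction} \label{secint}

Let $7/3<p<5$ and $V(x)=x_1^2+x_2^2$ for $x=(x_1,x_2,x_3)\in\R^3$. This note is concerned with the critical points of
\begin{align*}
E(u)=\frac12Q(u)-\frac1{p+1}\|u\|_{p+1}^{p+1},\qquad Q(u):=\int_{\R^3}\bigl(|\nabla u|^2+Vu^2\bigr)dx,
\end{align*}
on the sphere $S_\mu:=\{u\in H:\|u\|_2^2=\mu\}$, $\mu>0$. Here $\|\cdot\|_r$ is the norm of $L^r(\R^3)$, and $H$ is the space of real functions $u\in H^1(\R^3)$ for which $\|u\|_H^2:=Q(u)+\|u\|_2^2$ is finite. These critical points are the solutions in $S_\mu$ of
\begin{align} \label{eqequation}
-\Delta u+Vu+\lambda u=|u|^{p-1}u,
\end{align}
where $\lambda\in\R$ is unknown. For $p=3$ they describe standing waves of an attractive Bose--Einstein condensate in a trap which is open in the $x_3$ direction.

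\begin{definition}[Ground state]
A ground state is a critical point of $E|_{S_\mu}$ which has the least energy among all critical points of $E|_{S_\mu}$.
\end{definition}

For small $\mu$, Bellazzini, Boussa\"id, Jeanjean and Visciglia \cite{BBJV} obtained a ground state as a local minimizer. They asked in \cite[Remark 1.10]{BBJV} whether the mountain pass level is also critical. Wei and Wu \cite{WW} showed by a perturbation argument that it is, if $\mu$ is small enough. Jeanjean and Song \cite{JS} then settled the question on an explicit interval of masses.

We recall the setting of \cite{JS}. Put
\begin{align*}
\sigma:=\frac{3p-3}{2}>2,\qquad \theta:=\frac{\sigma}{p+1},\qquad \kappa:=\frac12-\frac1\sigma=\frac{3p-7}{6p-6},
\end{align*}
and
\begin{align*}
\G_\mu&:=\bigl\{u\in S_\mu:\|\nabla u\|_2^2>\theta\|u\|_{p+1}^{p+1}\bigr\}, & c_\mu&:=\inf_{\G_\mu}E,\\
\partial\G_\mu&:=\bigl\{u\in S_\mu:\|\nabla u\|_2^2=\theta\|u\|_{p+1}^{p+1}\bigr\}, & \nu_\mu&:=\inf_{\partial\G_\mu}E.
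\end{align*}
We call a pair $(w_0,w_1)$ \emph{admissible} if
\begin{align*}
0\le w_0\in\G_\mu,\qquad 0\le w_1\in S_\mu\setminus\G_\mu,\qquad \max\{E(w_0),E(w_1)\}<\nu_\mu.
\end{align*}
Its mountain pass level is
\begin{align*}
m_\mu:=\inf_{\gamma\in\Gamma}\max_{s\in[0,1]}E(\gamma(s)),\qquad
\Gamma:=\bigl\{\gamma\in C([0,1],S_\mu):\gamma(0)=w_0,\ \gamma(1)=w_1\bigr\}.
\end{align*}
Finally, $C_{p+1}$ is the optimal constant in the Gagliardo--Nirenberg inequality
\begin{align} \label{eqgn}
\|u\|_{p+1}^{p+1}\le C_{p+1}\|\nabla u\|_2^{\sigma}\|u\|_2^{\frac{5-p}{2}},
\end{align}
and $\Lambda_0=2$ is the bottom of the spectrum of $-\Delta+V$. We shall prove the following statement, which contains \cite[Theorem 1.2]{JS}.

\begin{theorem}[Jeanjean--Song] \label{thmmain}
Let $7/3<p<5$ and $0<\mu<\mu_*$, where
\begin{align} \label{eqmustar}
\mu_*:=\kappa^{\frac{3p-7}{2p-2}}(\theta C_{p+1})^{-\frac2{p-1}}
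=\frac{(3p-7)^{\frac{3p-7}{2p-2}}(2p+2)^{\frac2{p-1}}}{(3p-3)^{\frac32}\,C_{p+1}^{\frac2{p-1}}\,\Lambda_0^{\frac{3p-7}{2p-2}}}.
\end{align}
Then admissible pairs exist. For each of them, $E|_{S_\mu}$ has two positive critical points $u_1,u_2$ with
\begin{align*}
E(u_1)=c_\mu<\mu<m_\mu=E(u_2),
\end{align*}
and $u_1$ is a ground state.
\end{theorem}

\begin{remark}
The threshold $\mu_1$ stated in \cite{JS} is the right-hand side of \eqref{eqmustar} with the exponent of $\Lambda_0$ replaced by its inverse. Since $\Lambda_0=2$ and $0<3p-7<2p-2$, we have $\mu_1<\mu_*$. We claim no gain from this, because the estimates of \cite{JS} also hold up to $\mu_*$. The further properties of $u_1,u_2$ in \cite[Theorem 1.4]{JS} are not discussed here.
\end{remark}

There are three obstacles at the level $m_\mu$. Almost critical sequences may be unbounded, they may split along the $x_3$ axis, and they may lose mass even when they converge in $L^{p+1}$. In \cite{JS} these are overcome by two successive approximations. The monotonicity trick gives solutions on a ball $B_R$ for almost every value near $1$ of a coefficient in front of the nonlinearity. The coefficient is sent to $1$, and the solutions are shown to be symmetric by moving planes. Then $R$ is sent to infinity, which requires the convergence of the minimax levels and of the first eigenvalues, and a Liouville theorem.

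Wang and Chang \cite{WC} adapt this scheme to the Kirchhoff equation, adding Morse index bounds. Tang, Sun and Liu \cite{TSL} work on $\R^3$ for a cubic system with sufficiently small masses. They identify the mountain pass level with an infimum on part of the Pohozaev set and then use a profile decomposition. In another direction, Zhong \cite{Zh} derives solutions of prescribed mass from a global continuum of positive solutions.

Our proof rests on one construction. For $u\ge0$, let $Tu$ be the minimizer of the \emph{convex} functional
\begin{align*}
v\mapsto\frac12\bigl(Q(v)-\Lambda_0\|v\|_2^2\bigr)-\int_{\R^3}u^pv\,dx
\qquad\text{on }\{v\in H:\|v\|_2^2\le\mu\}.
\end{align*}
If $u\neq0$, then $Tu$ has mass exactly $\mu$. The map $T$ does not increase the energy on $S_\mu$, and its nonzero fixed points are positive critical points. It is also continuous from $L^{p+1}$ to $H$ away from $0$, so it can be applied to a Steiner symmetrized path. We take an almost optimal path, dilate it, symmetrize it and apply $T$ once. Somewhere the energy has hardly dropped, and there we find an approximate fixed point. These points converge, along a subsequence, to a fixed point.

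Thus we need no deformation lemma or Ekeland principle, no comparison of minimax levels and no estimate on Lagrange multipliers. Besides textbook facts on Sobolev spaces and elliptic equations, we only quote the properties of Steiner symmetrization listed in Proposition \ref{propsteiner}.

The individual ingredients have known origins. The geometry in Lemma \ref{lemgeometry} is that of \cite{JS}. We also take from \cite{JS} the special role of the level $\Lambda_0\mu/2=\mu$ and the use of monotonicity in $|x_3|$ for compactness, which goes back to Lions \cite{Li}. Proposition \ref{propT}(i) is a linear counterpart of the Liouville theorem of \cite{JS}, proved with a null sequence in the sense of \cite{PT}. Linearizing the concave part of a functional is a classical descent method \cite{Ey}, related to Toland's duality \cite{To}. The $L^2$ ball was used in place of the sphere by Bieganowski and Mederski \cite{BM}. Dilations were used to obtain bounds at a mountain pass level by Jeanjean \cite{Je}, and symmetrization was combined with minimax methods by Van Schaftingen \cite{VS}. What appears to be new is the use of $T$ as the deformation in this problem.

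Section \ref{secpre} contains the facts on symmetrization and on the geometry of $E$. The map $T$ is studied in Section \ref{secball}, and Theorem \ref{thmmain} is proved in Section \ref{secsphere}.

\section{Preliminaries} \label{secpre}

We write $u^*$ for the Steiner symmetrization of $u$ in $x_3$. That is, $u^*(x_1,x_2,\cdot)$ is the symmetric decreasing rearrangement of $|u(x_1,x_2,\cdot)|$. For part (i) below see \cite[Chapter 3]{LL} and \cite{BS}. Part (ii) is Brock's continuous Steiner symmetrization \cite{Br1,Br2}.

\begin{proposition} \label{propsteiner}
\begin{itemize}
\item[(i)] If $u,v\in H^1(\R^3)$, then $u^*\in H^1(\R^3)$, $\|\nabla u^*\|_2\le\|\nabla u\|_2$ and $\|u^*-v^*\|_{p+1}\le\|u-v\|_{p+1}$.
\item[(ii)] If $0\le w\in H^1(\R^3)$, there are functions $0\le w^\tau\in H^1(\R^3)$, depending continuously in $L^{p+1}$ on $\tau\in[0,\infty]$, such that $w^0=w$, $w^\infty=w^*$, $\|\nabla w^\tau\|_2\le\|\nabla w\|_2$, and $w^\tau(x_1,x_2,\cdot)$ is equimeasurable with $w(x_1,x_2,\cdot)$ for a.e.\ $(x_1,x_2)$.
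\end{itemize}
\end{proposition}

As $V$ does not depend on $x_3$, these rearrangements preserve $\int Vu^2$ as well as the $L^r$ norms. Hence they map into $S_\mu$ the elements of $S_\mu$ to which they apply, and they increase neither $Q$ nor $E$.

\begin{lemma} \label{lemcompact}
A bounded sequence $\{u_n\}\subset H$ with $u_n=u_n^*$ has a subsequence which converges in $L^{p+1}(\R^3)$.
\end{lemma}

\begin{proof}
Let $u$ be a term of the sequence; the constants $C$ below do not depend on which one. Let $a_k$ be the $L^{p+1}$ norm of $u$ on the slab $\R^2\times(k,k+1)$, $k\ge0$. The sequence $\{a_k\}$ is nonincreasing, so $a_N^{p+1}\le C/N$. The Sobolev inequality on each slab gives $\sum_ka_k^2\le C$. Therefore
\begin{align*}
\int_{\{|x_3|>N\}}u^{p+1}dx=2\sum_{k\ge N}a_k^{p+1}\le2a_N^{p-1}\sum_ka_k^2\le CN^{-\frac{p-1}{p+1}}.
\end{align*}
Also $\int_{\{V>N\}}u^2dx\le C/N$ and $\|u\|_6\le C$. By interpolation, $\int_{\{V>N\}}u^{p+1}dx\to0$ uniformly as $N\to\infty$. Rellich's theorem on the bounded sets $\{|x_3|<N,\ V<N\}$ concludes the proof.
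\end{proof}

We now subtract the bottom of the spectrum from $Q$. An integration by parts gives
\begin{align} \label{eqq}
q(u):=Q(u)-2\|u\|_2^2=\|\partial_1u+x_1u\|_2^2+\|\partial_2u+x_2u\|_2^2+\|\partial_3u\|_2^2,\qquad u\in H.
\end{align}
An $L^2$ function which does not depend on $x_3$ vanishes, so $\sqrt q$ is a norm on $H$. We denote its scalar product by $q(\cdot,\cdot)$. We have $\|u\|_H^2=q(u)+3\|u\|_2^2$ and, by weak lower semicontinuity,
\begin{align} \label{eqweak}
z_n\rightharpoonup z\ \text{ in }H\quad\text{and}\quad q(z_n)\to0\qquad\Longrightarrow\qquad z=0.
\end{align}
The functions $\phi_\eps(x):=e^{-V(x)/2-\eps|x_3|}$, $\eps>0$, belong to $H$ and satisfy
\begin{align} \label{eqphi}
\|\phi_\eps\|_2^2=\pi/\eps,\qquad q(\phi_\eps)=\pi\eps.
\end{align}
In particular \eqref{eqq} and \eqref{eqphi} confirm that $\Lambda_0=2$. We set
\begin{align*}
I(u):=\frac12q(u)-\frac1{p+1}\|u\|_{p+1}^{p+1},\qquad\text{so that}\quad I=E-\mu\ \text{ on }S_\mu.
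\end{align*}

The dilation $(t\star u)(x):=t^{3/2}u(tx)$ preserves $S_\mu$. For $t\ge1$ we have $Q(t\star u)\le t^2Q(u)$, and hence
\begin{align} \label{eqdilation}
E(t\star u)\le\frac{t^2}2Q(u)-\frac{t^\sigma}{p+1}\|u\|_{p+1}^{p+1}\le E(u)-(t^\sigma-1)\bigl(\kappa Q(u)-E(u)\bigr).
\end{align}
The second inequality follows from $(t^2-1)/2\le(t^\sigma-1)/\sigma$.

\begin{lemma} \label{lemgeometry}
Let $0<\mu<\mu_*$. Then $E\ge\kappa Q$ on $\G_\mu\cup\partial\G_\mu$. Admissible pairs exist, and for each of them
\begin{align*}
0<c_\mu<\mu<\nu_\mu\le m_\mu<\infty.
\end{align*}
\end{lemma}

\begin{proof}
On $\G_\mu\cup\partial\G_\mu$ we have $\frac1{p+1}\|u\|_{p+1}^{p+1}\le Q(u)/\sigma$, so $E\ge\kappa Q\ge2\kappa\mu$. If $u\in S_\mu\setminus\G_\mu$, then \eqref{eqgn} gives $1\le\theta C_{p+1}\mu^{\frac{5-p}4}\|\nabla u\|_2^{\sigma-2}$, that is,
\begin{align} \label{eqbarrier}
\kappa\|\nabla u\|_2^2\ge\mu\,(\mu_*/\mu)^{\frac{2p-2}{3p-7}}.
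\end{align}
Thus $\nu_\mu>\mu$. Next, $w_0:=(\mu\eps/\pi)^{1/2}\phi_\eps\in S_\mu$ satisfies
\begin{align*}
\|\nabla w_0\|_2^2=\mu(1+\eps^2),\qquad q(w_0)=\mu\eps^2,\qquad\|w_0\|_{p+1}^{p+1}=b\,\eps^{\frac{p-1}2},
\end{align*}
with $b=b(p,\mu)>0$. Since $0<(p-1)/2<2$, for small $\eps$ we get $w_0\in\G_\mu$ and $I(w_0)<0$. So $c_\mu\le E(w_0)<\mu$. By the first inequality in \eqref{eqdilation}, $w_1:=t\star w_0$ has negative energy for large $t$. Then $w_1\notin\G_\mu$, and $(w_0,w_1)$ is admissible.

For any admissible pair, the segment from $w_0$ to $w_1$ avoids $0$, and its radial projection on $S_\mu$ lies in $\Gamma$. So $m_\mu<\infty$. Every path in $\Gamma$ meets $\partial\G_\mu$, so $m_\mu\ge\nu_\mu$.
\end{proof}

\section{A convex problem on the $L^2$ ball} \label{secball}

Let $\B_\mu:=\{v\in H:\|v\|_2^2\le\mu\}$. For $0\le u\in L^{p+1}(\R^3)$, the functional
\begin{align*}
\ell_u(v):=\frac12q(v)-\int_{\R^3}u^pv\,dx
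\end{align*}
is continuous and strictly convex on $H$. It is coercive on the closed convex set $\B_\mu$, where $q(v)\ge\|v\|_H^2-3\mu$. Hence it has a unique minimizer on $\B_\mu$, which we call $Tu$. Since $\ell_u(|v|)\le\ell_u(v)$, we have $Tu\ge0$.

We record two inequalities. Expanding $\ell_u$ at $Tu$ and using $\ell_u'(Tu)[v-Tu]\ge0$, we find
\begin{align} \label{eqgap}
\ell_u(v)\ge\ell_u(Tu)+\frac12q(v-Tu),\qquad v\in\B_\mu.
\end{align}
Integrating the convexity inequality $|v|^{p+1}\ge u^{p+1}+(p+1)u^p(v-u)$, we find
\begin{align} \label{eqtangent}
I(v)-I(u)\le\ell_u(v)-\ell_u(u),\qquad u,v\in H,\ u\ge0.
\end{align}

\begin{proposition} \label{propT}
Let $u$ and $u_n$ be nonnegative functions in $L^{p+1}(\R^3)$.
\begin{itemize}
\item[(i)] If $u\ne0$, then $Tu\in S_\mu$.
\item[(ii)] If $u\in S_\mu$, then $E(Tu)\le E(u)-\frac12q(u-Tu)$.
\item[(iii)] If $u_n\to u$ in $L^{p+1}$, then $q(Tu_n-Tu)\to0$. If moreover $u\ne0$, then $Tu_n\to Tu$ in $H$.
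\item[(iv)] If $Tu=u\ne0$, then $u$ is a positive critical point of $E|_{S_\mu}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Otherwise $Tu$ is an interior point of $\B_\mu$, and $\ell_u'(Tu)=0$. Then, by \eqref{eqphi}, for all $0<\eps\le1$,
\begin{align*}
0<\int_{\R^3}u^p\phi_1\,dx\le\int_{\R^3}u^p\phi_\eps\,dx=q(Tu,\phi_\eps)\le\sqrt{\pi\eps\,q(Tu)}.
\end{align*}
This is false for small $\eps$.

(ii) Take $v=Tu$ in \eqref{eqtangent} and $v=u$ in \eqref{eqgap}, and recall that $I=E-\mu$ on $S_\mu$.

(iii) Let $z_n:=Tu_n-Tu$. We write \eqref{eqgap} for $\ell_u$ with $v=Tu_n$, and for $\ell_{u_n}$ with $v=Tu$. Adding the two gives
\begin{align*}
q(z_n)\le\int_{\R^3}(u_n^p-u^p)z_n\,dx\le C\|u_n^p-u^p\|_{\frac{p+1}p}\bigl(q(z_n)+12\mu\bigr)^{\frac12}.
\end{align*}
As $u_n^p\to u^p$ in $L^{(p+1)/p}$, it follows that $q(z_n)\to0$. So $\{z_n\}$ is bounded in $H$, and $z_n\rightharpoonup0$ by \eqref{eqweak}. If $u\ne0$, then $\|Tu_n\|_2^2\le\mu=\|Tu\|_2^2$ by (i). The weak convergence of $Tu_n$ to $Tu$ is therefore strong in $L^2$, and so $\|z_n\|_H\to0$.

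(iv) By (i), $u$ lies in $S_\mu$ and minimizes $\ell_u$ there. Since $\ell_u'(u)=I'(u)$, it is a critical point of $I|_{S_\mu}$, hence of $E|_{S_\mu}$. Being a nonzero nonnegative solution of \eqref{eqequation}, it is positive by elliptic regularity and the strong maximum principle.
\end{proof}

The map $u\mapsto T(u^*)$ moves the endpoints of a path. The next lemma reconnects them.

\begin{lemma} \label{lempath}
Every $0\le w\in S_\mu$ is joined to $T(w^*)$ by a continuous path in $S_\mu$ along which $E\le E(w)$.
\end{lemma}

\begin{proof}
We first join $w$ to $v:=Tw$ by
\begin{align*}
v_s:=\bigl((1-s)w^2+sv^2\bigr)^{1/2}\in S_\mu,\qquad s\in[0,1].
\end{align*}
The gradient of $v_s$ equals $((1-s)w\nabla w+sv\nabla v)/v_s$ where $v_s>0$, and $0$ elsewhere. This expression is continuous in $s$ at each point. By the Cauchy--Schwarz inequality,
\begin{align*}
|\nabla v_s|^2\le(1-s)|\nabla w|^2+s|\nabla v|^2,
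\end{align*}
which is the classical convexity inequality for gradients (see \cite[Theorem 7.8]{LL}; such paths also appear in \cite{TSL}). So $s\mapsto v_s$ is continuous in $H$ by dominated convergence, and $q(v_s)\le(1-s)q(w)+sq(v)$. Since also $v_s\ge(1-s)w+sv$, we obtain
\begin{align*}
\ell_w(v_s)\le(1-s)\ell_w(w)+s\,\ell_w(Tw)\le\ell_w(w).
\end{align*}
By \eqref{eqtangent}, $E(v_s)\le E(w)$.

We then join $Tw$ to $T(w^*)$ by $\tau\mapsto T(w^\tau)$, $\tau\in[0,\infty]$. By Propositions \ref{propsteiner}(ii) and \ref{propT}, this is a continuous path in $S_\mu$, and $E(T(w^\tau))\le E(w^\tau)\le E(w)$.
\end{proof}

\section{The problem on $S_\mu$} \label{secsphere}

\subsection{A criterion for critical levels}

\begin{theorem} \label{thmcriterion}
Let $\beta\ne\mu$, and let $\{u_n\}\subset S_\mu$ be bounded in $H$, with
\begin{align*}
E(u_n)\to\beta\qquad\text{and}\qquad E(T(u_n^*))\ge\beta\quad\text{for all }n.
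\end{align*}
Then $E|_{S_\mu}$ has a positive critical point at the level $\beta$.
\end{theorem}

\begin{proof}
Put $v_n:=u_n^*$. By Proposition \ref{propT}(ii),
\begin{align*}
\beta+\frac12q(v_n-Tv_n)\le E(v_n)\le E(u_n)\to\beta.
\end{align*}
Thus $E(v_n)\to\beta$ and $q(v_n-Tv_n)\to0$. By Lemma \ref{lemcompact}, along a subsequence, $v_n$ converges to some $v\ge0$ weakly in $H$ and strongly in $L^{p+1}$. Proposition \ref{propT}(iii) gives $q(Tv_n-Tv)\to0$, and so $q(v_n-Tv)\to0$. By \eqref{eqweak}, $v=Tv$. In particular $q(v_n-v)\to0$, whence
\begin{align*}
I(v)=\lim_{n\to\infty}I(v_n)=\beta-\mu\ne0.
\end{align*}
So $v\ne0$. By Proposition \ref{propT}(iv), $v$ is a positive critical point of $E|_{S_\mu}$, and $E(v)=I(v)+\mu=\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{thmmain}}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Fix an admissible pair $(w_0,w_1)$. By Lemma \ref{lemgeometry} we have $c_\mu<\mu<m_\mu$, so both levels are allowed in Theorem \ref{thmcriterion}.

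\medskip
\noindent{\bf Step 1:} The level $c_\mu$.

Let $\{u_n\}\subset\G_\mu$ be a minimizing sequence with $E(u_n)<\mu$. Passing to $|u_n|$, we may assume that $u_n\ge0$. The sequence is bounded because $\kappa Q(u_n)\le E(u_n)$. The path from $u_n$ to $T(u_n^*)$ given by Lemma \ref{lempath} stays below the level $\nu_\mu$, so it does not meet $\partial\G_\mu$. Hence $T(u_n^*)\in\G_\mu$ and $E(T(u_n^*))\ge c_\mu$. Theorem \ref{thmcriterion} yields a positive critical point at the level $c_\mu$.

\medskip
\noindent{\bf Step 2:} The level $m_\mu$.

Let $R:=\max\{Q(w_0),Q(w_1),(m_\mu+2)/\kappa\}$. For $u\in S_\mu$ put
\begin{align*}
Du:=t\star u,\qquad\text{where }t=t(u):=\max\{1,Q(u)/R\}.
\end{align*}
The map $D:S_\mu\to S_\mu$ is continuous and fixes $w_0$ and $w_1$. Suppose that $E(u)\le m_\mu+1$. Then either $t=1$ or $\kappa Q(u)-E(u)\ge1$, so \eqref{eqdilation} gives
\begin{align} \label{eqD1}
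E(Du)\le E(u)-(t^\sigma-1)\le E(u).
\end{align}
If in addition $E(Du)\ge m_\mu$, then \eqref{eqD1} forces $t^\sigma\le2$, and therefore
\begin{align} \label{eqD2}
Q(Du)\le t^2Q(u)\le t^3R\le8R.
\end{align}

Choose $\gamma_n\in\Gamma$ with $\max_sE(\gamma_n(s))\le m_\mu+1/n$. By Propositions \ref{propsteiner}(i) and \ref{propT},
\begin{align*}
s\mapsto T\bigl((D\gamma_n(s))^*\bigr)
\end{align*}
is a continuous path in $S_\mu$ from $T(w_0^*)$ to $T(w_1^*)$. Lemma \ref{lempath} extends it to an element of $\Gamma$, by two arcs on which $E<\nu_\mu\le m_\mu$. By the definition of $m_\mu$, there is thus $s_n$ such that $u_n:=D\gamma_n(s_n)$ satisfies $E(T(u_n^*))\ge m_\mu$. Using Proposition \ref{propT}(ii) and \eqref{eqD1}, we get
\begin{align*}
m_\mu\le E(T(u_n^*))\le E(u_n)\le E(\gamma_n(s_n))\le m_\mu+\frac1n.
\end{align*}
By \eqref{eqD2}, $\{u_n\}$ is bounded in $H$. Theorem \ref{thmcriterion} yields a positive critical point at the level $m_\mu$.

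\medskip
\noindent{\bf Step 3:} The solution of Step 1 is a ground state.

This is the usual Pohozaev argument. Any critical point $u$ of $E|_{S_\mu}$ solves \eqref{eqequation}, and is of class $C^2$ by elliptic regularity. We multiply the equation by $\chi(x/r)(x\cdot\nabla u+\frac32u)$, where $\chi\in C_c^\infty(\R^3)$ equals $1$ on the unit ball, and integrate by parts. For $r\ge1$, the terms containing $\nabla\chi$ are bounded by $C\int_{\{|x|>r\}}(|\nabla u|^2+(1+V)u^2+|u|^{p+1})dx$. Letting $r\to\infty$ and using $x\cdot\nabla V=2V$, we obtain
\begin{align*}
\|\nabla u\|_2^2-\theta\|u\|_{p+1}^{p+1}=\int_{\R^3}Vu^2dx>0.
\end{align*}
So $u\in\G_\mu$ and $E(u)\ge c_\mu$.
\end{proof}

\begin{remark}
The continuous symmetrization of Proposition \ref{propsteiner}(ii) serves only to cover nonsymmetric endpoints. Indeed, the second half of the path in Lemma \ref{lempath} is not needed when $w=w^*$, and the pair built in Lemma \ref{lemgeometry} is symmetric. In Step 1 one may replace $u_n$ by $u_n^*$, which lies in $\G_\mu$ by \eqref{eqbarrier}, since $\kappa\|\nabla u_n^*\|_2^2\le E(u_n)<\mu$.
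\end{remark}

\end{document}
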